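\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Rationalized Evaluation Maps]{Rationalized Evaluation Maps and
the Free Loop Fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f\colon X\to Y$ be a map of simply connected CW complexes of
finite type, with $X$ finite. Lupton and Smith described the rational
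homotopy groups of $\map(X,X;1)$ and $\map(X,Y;f)$, and the
homomorphisms induced by $f$ and by evaluation, in terms of derivations
of Sullivan models. We give a short proof of their theorem. The loop
space of a function space is a space of lifts through the free loop
fibration of the target. When the target is a Sullivan realization, we
replace this fibration by one whose fibres are simplicial vector spaces.
The lifts then form a simplicial vector space of derivations, and its
homotopy groups are found by linear algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f\colon X\to Y$ be a based map of simply connected CW complexes.
Write $\map(X,Y;f)$ for the component of $f$ in the space of unbased
maps, and $\omega\colon\map(X,Y;f)\to Y$ for evaluation at the
basepoint. The image of $\omega_\#$ in $\pi_n(Y)$ is the
\emph{evaluation subgroup} $G_n(Y,X;f)$. For $f=1_X$ it is the Gottlieb
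group $G_n(X)$. The two are related through the square
\[
\xymatrix{\map(X,X;1)\ar[r]^{f_*}\ar[d]_{\omega} &
\map(X,Y;f)\ar[d]^{\omega}\\ X\ar[r]^{f} & Y.}
\]
The main theorem of Lupton and Smith \cite[Th.~2.1]{LS} computes the
effect of this square on rational homotopy groups, using derivations of
minimal models. Their description of the rationalized evaluation
subgroups and of the rationalized $G$-sequence rests on it.

Our goal is a simpler proof of that theorem. The difficulty is that
algebra maps satisfy non-linear equations, whereas derivations satisfy
linear ones. We deal with this once, before $X$ enters. Let $R$ be the
Sullivan realization of the minimal model of $Y$. The free loop space of
$R$ contains a subspace $T$ of \emph{linear loops}, those of the form
$\phi+dt\,\theta$, where $\phi$ is an algebra map and $\theta$ is a
derivation. Both spaces fibre over $R$. On the fibre over the basepoint,
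the inclusion is a weak equivalence by Sullivan's calculation of
$\pi_*(R)$. So the two fibrations have equivalent spaces of lifts along
any map into $R$. For the free loop fibration, the lifts form the loop
space of a function space. For $T$, they form a simplicial vector space
of derivations.

Section~\ref{sec:deriv} states the theorem and the standard facts that
we use. Section~\ref{sec:loops} contains the proof. Two routine lemmas
are proved in the appendix.

Earlier work bears on this paper in two ways. First, there are several
proofs of the isomorphism between the rational homotopy groups of a
function space and the homology of derivations, which for $f=1_X$ goes
back to Sullivan \cite[Sec.~11]{Su}. Lupton and Smith attach a derivation
to a map $S^n\times X\to Y$, and use relative DG homotopies to show that
the result is well defined, additive, surjective and injective. This
method is extended in \cite{FLS}. Block and Lazarev \cite{BL} work in the
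model category of DG algebras, where derivations classify homotopy
classes of maps into square-zero extensions, and carry the result over to
rational spaces. Buijs and Murillo \cite{BM} start from the
Haefliger--Brown--Szczarba model of the function space \cite{Hae,BS}.
Berglund \cite{Be} identifies the function space with the Maurer--Cartan
space of an $L_\infty$-algebra. He computes its homotopy groups by
constructing simplices that witness well-definedness, additivity and
compatibility with connecting maps, and then inducting along the lower
central series. Hertl \cite[Sec.~3]{He} has recently given a relative
version, by comparing simplicial and algebraic mapping spaces. Several of
these papers obtain more than the theorem considered here, such as
$\pi_1$ or the Whitehead products.

The proof below uses no model of the function space, no homotopy
classification of maps by maps of algebras, and no comparison of
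simplicial with algebraic mapping spaces. A DG homotopy occurs only in
the definition of the model of $f$. Well-definedness, additivity and
naturality need no separate arguments, because the comparison is induced
by a natural map of simplicial sets. From rational homotopy theory we
quote only the polynomial de Rham theorem and the textbook properties of
the realization of a minimal model.

Second, the ingredients of the proof have their own history. The formula
$\phi+dt\,\theta$ is the case of the circle of a formula used in
\cite{LS} and \cite{Be}. The space $T$ is the realization of the
Vigu\'e-Poirrier--Sullivan model of the free loop space \cite{VS}. Its
equivalence with the free loop space is the counterpart of the
description of derived loop spaces as shifted tangent bundles \cite{BN}.
The closest precursor of our approach is the work of F\'elix and Thomas
\cite{FT}. For a closed manifold $X$, they regard $\Omega\,\map(X,X;1)$
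as a space of sections of the free loop fibration, and observe that
Haefliger's model for it has a linear differential. A remark in
\cite[Sec.~4]{Be}, attributed there to the referee, also proposes
comparing loop objects. Finally, Proposition~\ref{prop:lifts} adapts a
dimension-shifting argument of Cartan \cite{Ca}. What we add is the use
of the linear structure on $T$ itself, which reduces the theorem to a
check on one fibre and makes a model of the section space unnecessary.

We close with notation. All DG algebras are graded commutative and
defined over $\Q$. A \emph{minimal algebra} is a DG algebra $M=\Lambda V$
with decomposable differential, where $V$ has finite type and lies in
degrees $\geq2$. Its unique augmentation is $\varepsilon$. We write
$A(L)$ for the polynomial forms on a simplicial set $L$, and $A(L,L')$
for those that vanish on $L'\subseteq L$. The simplicial function space
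is $Z^L$, and $SX$ is the singular complex of $X$. Simplicial complexes
are ordered and regarded as simplicial sets. We use the elementary theory
of Kan fibrations and simplicial abelian groups as in
\cite[Chs.~I, III]{GJ}.

\section{Derivation Spaces}\label{sec:deriv}

Let $M$ be a minimal algebra and $N$ a right DG $M$-module. For any
integer $n$, let $\Der_n(M,N)$ be the space of linear maps
$\theta\colon M\to N$ that lower degree by $n$ and satisfy
\[
\theta(xy)=\theta(x)y+(-1)^{|x||y|}\theta(y)x.
\]
The differential $\delta\theta=d\theta-(-1)^n\theta d$ makes $\Der(M,N)$
a chain complex. If $N$ is a DG algebra $B$, made a module by a map
$\phi\colon M\to B$, we write $\Der(M,B;\phi)$. The rule above is then
the usual one,
$\theta(xy)=\theta(x)\phi(y)+(-1)^{n|x|}\phi(x)\theta(y)$. In \cite{LS}
this complex is truncated at its cycles of degree $1$, which does not
change its homology in positive degrees.

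Let $m_X\colon\M_X\to A(SX)$ and $m_Y\colon\M_Y\to A(SY)$ be minimal
models. Let $\M_f\colon\M_Y\to\M_X$ be any minimal model of $f$, that is,
a DG algebra map for which $m_X\M_f$ is DG homotopic to $A(f)m_Y$. Two
commutative squares of vector spaces are \emph{equivalent} if there are
isomorphisms between corresponding corners that commute with all the
arrows.

\begin{theorem}[Lupton--Smith]\label{thm:main}
Let $f\colon X\to Y$ be a based map of simply connected CW complexes of
finite type, with $X$ finite. For each $n\geq2$, the square
\begin{equation}\label{eq:top}
\vcenter{\xymatrix@C=45pt{
\pi_n\big(\map(X,X;1)\big)\otimes\Q\ar[r]^{(f_*)_\#}\ar[d]_{\omega_\#} &
\pi_n\big(\map(X,Y;f)\big)\otimes\Q\ar[d]^{\omega_\#}\\
\pi_n(X)\otimes\Q\ar[r]^{f_\#} & \pi_n(Y)\otimes\Q}}
\end{equation}
is equivalent to the square obtained by applying $H_n$ to
\begin{equation}\label{eq:alg}
\vcenter{\xymatrix@C=45pt{
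\Der(\M_X,\M_X;1)\ar[r]^-{(\M_f)^*}\ar[d]_{\varepsilon_*} &
\Der(\M_Y,\M_X;\M_f)\ar[d]^{\varepsilon_*}\\
\Der(\M_X,\Q;\varepsilon)\ar[r]^-{(\M_f)^*} &
\Der(\M_Y,\Q;\varepsilon).}}
\end{equation}
\end{theorem}

Taking the image of the right-hand vertical arrow gives the description
of evaluation subgroups in \cite{LS}.

\begin{corollary}
With the same hypotheses, $G_n(Y,X;f)\otimes\Q$ is isomorphic to the
image of
$H_n\big(\Der(\M_Y,\M_X;\M_f)\big)\to
H_n\big(\Der(\M_Y,\Q;\varepsilon)\big)$.
\end{corollary}

Before the proof, we state the facts to be quoted. The
\emph{realization} of a minimal algebra $M=\Lambda V$ is the simplicial
set $\langle M\rangle$ whose $q$-simplices are the DG algebra maps
$M\to A(\Delta^q)$. A form on $L$ is a compatible family of forms on its
simplices. So DG algebra maps $\phi\colon M\to A(L)$ correspond naturally
to simplicial maps $\hat\phi\colon L\to\langle M\rangle$.

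\begin{enumerate}
\item[(F1)] Restriction $A(L)\to A(L')$ is onto for $L'\subseteq L$, and
integration gives a natural isomorphism
$H^*\big(A(L,L')\big)\cong H^*(L,L';\Q)$ \cite[Sec.~10]{FHT}.

\item[(F2)] $\langle M\rangle$ is a simply connected Kan complex with one
vertex $\hat\varepsilon$. If $m\colon M\to A(SY)$ is the minimal model of
a simply connected CW complex of finite type, then
$\hat m\colon SY\to\langle M\rangle$ induces isomorphisms on
$\pi_*\otimes\Q$ (\cite[Sec.~8]{BG}, \cite[Ths.~17.10, 17.12]{FHT}).

\item[(F3)] Let $\Sigma$ be a simplicial set with $|\Sigma|\cong S^r$,
$r\geq2$, and let $u\in A^r(\Sigma)$ have non-zero integral. Extend each
$\lambda\in\Hom(V^r,\Q)$ to $M$ by zero on scalars, decomposables and the
other $V^i$. Then
\[
\Hom(V^r,\Q)\longrightarrow\pi_r\langle M\rangle,\qquad
\lambda\longmapsto[\,\varepsilon+u\lambda\colon M\to A(\Sigma)\,],
\]
is a bijection \cite[Th.~17.10]{FHT}.
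\end{enumerate}

\begin{remark}
In (F3) we have $du=u^2=0$ for dimensional reasons, so
$\varepsilon+u\lambda$ is a DG algebra map. The isomorphism
$\pi_r\langle M\rangle\cong\Hom(V^r,\Q)$ is usually stated in the other
direction: a homotopy class goes to the linear part of its Sullivan
representative $M\to\M_{S^r}$. To compare, send the generator of degree
$r$ of $\M_{S^r}$ to $u$, and the other generator, if any, to $0$. This is
a surjective quasi-isomorphism onto $\Q\oplus\Q u\subseteq A(\Sigma)$. A
lift of $\varepsilon+u\lambda$ through it is a Sullivan representative
with linear part $\lambda$. So, up to a fixed non-zero scalar, (F3) is
the inverse of the usual isomorphism.
\end{remark}

We also need two lemmas, whose short proofs are in the appendix. The
second is a special case of \cite[Th.~II.3.11]{HMR}.

\begin{lemma}\label{lem:exact}
For a minimal algebra $M$, the functor $\Der(M,-)$ on DG modules is exact
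and preserves quasi-isomorphisms. In particular, it takes acyclic modules
to acyclic complexes.
\end{lemma}

\begin{lemma}\label{lem:local}
Let $h\colon Z\to Z'$ be a map of connected Kan complexes that induces
isomorphisms on $\pi_n\otimes\Q$ for all $n\geq2$. If $K$ is a finite
simplicial complex, then $h_*\colon Z^K\to(Z')^K$ induces isomorphisms on
$\pi_n\otimes\Q$ for all $n\geq2$, at every basepoint.
\end{lemma}

\section{Derivation Spaces and Free Loop Spaces}\label{sec:loops}

Fix a minimal algebra $M=\Lambda V$ and put $R=\langle M\rangle$. Let
$S^1=\Delta^1/\partial\Delta^1$, with its form $dt\in A^1(S^1)$.
Evaluation at the vertex of $S^1$ is the \emph{free loop fibration}
$R^{S^1}\to R$.

Take a DG algebra map $\phi\colon M\to A(L)$ and a cycle
$\theta\in\Der_1(M,A(L);\phi)$. Pulling back forms to $S^1\times L$, we
obtain $\psi=\phi+dt\,\theta\colon M\to A(S^1\times L)$. Since $dt$ is
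closed and has square zero,
\begin{align*}
\psi(x)\psi(y)&=\phi(xy)+dt\,\big(\theta(x)\phi(y)
 +(-1)^{|x|}\phi(x)\theta(y)\big)=\psi(xy),\\
d\psi(x)&=\phi(dx)-dt\,d\theta(x)=\psi(dx).
\end{align*}
Thus $\psi$ is a DG algebra map, and it defines a map $L\to R^{S^1}$.

\begin{definition}
The space of \emph{linear loops} is the simplicial set $T$ whose
$q$-simplices are the pairs $(\phi,\theta)$ as above with $L=\Delta^q$.
The formulas $p(\phi,\theta)=\phi$ and $j(\phi,\theta)=\phi+dt\,\theta$
give a commutative triangle, natural in $M$:
\[
\xymatrix@R=16pt{T\ar[rr]^{j}\ar[dr]_{p} && R^{S^1}\ar[dl]\\ & R.}
\]
For a simplicial set $K$ and a DG algebra map $\phi\colon M\to A(K)$, the
\emph{space of lifts} $\Gamma(K,\phi)$ is the fibre of
$p_*\colon T^K\to R^K$ over the vertex $\hat\phi$.
\end{definition}

\begin{example}
Let $M=\Lambda(x,y)$, with $dy=x^2$, be the model of $S^2$. A simplex of
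$R$ is a pair of forms $(a,b)$ of degrees $2$ and $3$ with $da=0$ and
$db=a^2$. A simplex of $T$ above it is a pair $(a',b')$ of degrees $1$
and $2$ with $da'=0$ and $db'=-2a'a$. These equations are linear in
$(a',b')$.
\end{example}

Just as for $R$, a map $L\to T$ is the same as a pair $(\phi,\theta)$
with values in $A(L)$. Hence $\Gamma(K,\phi)$ is the simplicial vector
space with
\[
\Gamma(K,\phi)_q=\big\{\text{$1$-cycles of }
\Der\big(M,A(\Delta^q\times K)\big)\big\},
\]
where $M$ acts through $\phi$ and the projection to $K$. Its basepoint
is $0$. Put
\[
D^q=\Der\big(M,A(\Delta^q\times K,\partial\Delta^q\times K)\big),
\]
so that $D^0=\Der(M,A(K);\phi)$.

\begin{proposition}\label{prop:lifts}
For $q\geq0$ there are isomorphisms, natural in $M$ and $K$,
\[
\pi_q\Gamma(K,\phi)=H_1(D^q)\cong H_{q+1}\big(\Der(M,A(K);\phi)\big).
\]
\end{proposition}

\begin{proof}
Let $J\subseteq\Delta^{q+1}$ be the union of all faces but the $0$th, and
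put $P^q=\Der\big(M,A(\Delta^{q+1}\times K,J\times K)\big)$. A form on
$\Delta^q\times K$ that vanishes on $\partial\Delta^q\times K$ extends
from the $0$th face by zero over $J\times K$, and then over
$\Delta^{q+1}\times K$ by (F1). So, by Lemma~\ref{lem:exact}, restriction
to the $0$th face gives an exact sequence
\[
0\longrightarrow D^{q+1}\longrightarrow P^q\longrightarrow D^q
\longrightarrow0.
\]
As $J\subseteq\Delta^{q+1}$ is a weak equivalence, (F1) and
Lemma~\ref{lem:exact} show that $P^q$ is acyclic.

The group $\pi_q$ of a simplicial vector space consists of the
$q$-simplices whose faces all vanish, modulo the $0$th faces of the
$(q+1)$-simplices whose other faces vanish. Here these are the $1$-cycles
of $D^q$, modulo the images of the $1$-cycles of $P^q$. Since $P^q$ is
acyclic and maps onto $D^q$, these images are exactly the boundaries.
Thus $\pi_q\Gamma(K,\phi)=H_1(D^q)$. The connecting homomorphisms of the
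sequences above are isomorphisms, and they give
$H_{q+1}(D^0)\cong H_q(D^1)\cong\cdots\cong H_1(D^q)$.
\end{proof}

\begin{proposition}\label{prop:linear}
The map $p$ is a Kan fibration, and $j$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Let $J\subseteq\Delta^q$ be a horn and let
$\phi\colon M\to A(\Delta^q)$ be a simplex of $R$. By (F1) and
Lemma~\ref{lem:exact}, restriction
$\Der(M,A(\Delta^q))\to\Der(M,A(J))$ is a surjective quasi-isomorphism.
It is therefore surjective on cycles, which is the Kan condition for $p$.

Now consider the map of fibres
$j\colon\Gamma(\Delta^0,\varepsilon)\to\Omega R$ over the vertex of $R$.
Derivations over $\varepsilon$ vanish on decomposables, and so on $dM$.
In this case, then,
\[
D^q=\Hom\big(V,A(\Delta^q,\partial\Delta^q)\big),\qquad
\delta\theta=d\theta.
\]
Both fibres are connected, since $H_1(D^0)=\Hom(V^1,\Q)=0$ and
$\pi_1R=0$. For $q\geq1$, the cohomology of
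$A(\Delta^q,\partial\Delta^q)$ has as a basis the class of
$w=dt_1\cdots dt_q$. By Proposition~\ref{prop:lifts}, each element of
$\pi_q\Gamma(\Delta^0,\varepsilon)$ is represented by $w\lambda$ for
exactly one $\lambda\in\Hom(V^{q+1},\Q)$. Its image in
$\pi_q\Omega R=\pi_{q+1}R$ is represented by $\varepsilon+dt\,w\lambda$
on the sphere
\[
\Sigma=(\Delta^1\times\Delta^q)/\partial(\Delta^1\times\Delta^q).
\]
The form $u=dt\,w$ has non-zero integral over $\Sigma$, so (F3) says that
$j$ is bijective on $\pi_q$ of the fibres. By the five lemma,
$j\colon T\to R^{S^1}$ is a weak equivalence. Both spaces are Kan
complexes, so it is a homotopy equivalence.
\end{proof}

\begin{theorem}\label{thm:natural}
For every simplicial set $K$, every DG algebra map $\phi\colon M\to A(K)$
and every $n\geq2$, there is an isomorphism
\[
\Theta\colon H_n\big(\Der(M,A(K);\phi)\big)\longrightarrow
\pi_n\big(\langle M\rangle^K,\hat\phi\big),
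\]
natural for simplicial maps $K'\to K$ and maps $M'\to M$ of minimal
algebras.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:linear}, the map
$j_*\colon T^K\to(R^{S^1})^K=(R^K)^{S^1}$ is a homotopy equivalence, and
it is a map of Kan fibrations over $R^K$. The fibres over $\hat\phi$ are
$\Gamma(K,\phi)$ and $\Omega(R^K,\hat\phi)$, and $j_*$ sends $0$ to the
constant loop. Proposition~\ref{prop:lifts} and the five lemma now give
natural isomorphisms of groups
\[
H_n\big(\Der(M,A(K);\phi)\big)\cong\pi_{n-1}\Gamma(K,\phi)
\cong\pi_{n-1}\Omega(R^K,\hat\phi)=\pi_n(R^K,\hat\phi).\qedhere
\]
\end{proof}

In particular, $\pi_n(R^K,\hat\phi)$ is a rational vector space and
$\Theta$ is linear.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $R_X=\langle\M_X\rangle$ and $R_Y=\langle\M_Y\rangle$. The DG homotopy
that defines $\M_f$, followed by the product map
$A(SX)\otimes A(\Delta^1)\to A(SX\times\Delta^1)$, is a simplicial
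homotopy $H\colon SX\times\Delta^1\to R_Y$ from $\hat m_Y\circ f$ to
$\langle\M_f\rangle\circ\hat m_X$. Fix one such $H$.

Let $L$ be a finite simplicial complex with a map $k\colon L\to SX$. Set
$\mu=A(k)m_X\colon\M_X\to A(L)$ and $\nu=\mu\M_f$, and consider the
diagram
\begin{equation}\label{eq:ladder}
\vcenter{\xymatrix@C=22pt{
\pi_n\big((SX)^L,k\big)\otimes\Q\ar[r]\ar[d]_{(f_*)_\#} &
\pi_n(R_X^L,\hat\mu)\ar[d]^{(\langle\M_f\rangle_*)_\#} &
H_n\big(\Der(\M_X,A(L);\mu)\big)\ar[l]_-{\Theta}\ar[d]^{H((\M_f)^*)}\\
\pi_n\big((SY)^L,fk\big)\otimes\Q\ar[r] &
\pi_n(R_Y^L,\hat\nu) &
H_n\big(\Der(\M_Y,A(L);\nu)\big).\ar[l]_-{\Theta}}}
\end{equation}
The upper left arrow is induced by $\hat m_X$. The lower left arrow is
induced by $\hat m_Y$, followed by change of basepoint along the path
$H\circ(k\times1)$ in $R_Y^L$. Both are isomorphisms, by (F2) and
Lemma~\ref{lem:local}. The left square commutes because $H$ induces a
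homotopy $(SX)^L\times\Delta^1\to R_Y^L$ that moves the basepoint along
this path. The right square commutes by Theorem~\ref{thm:natural}. The
whole diagram is compatible with restriction to subcomplexes of $L$.

Choose a finite simplicial complex $K$ and a homotopy equivalence
$|K|\to X$ that sends a vertex $x_0$ to the basepoint. Let
$k\colon K\to SX$ be its adjoint. Apply \eqref{eq:ladder} to $L=K$ and to
$L=x_0$, and join the two diagrams by restriction. The left-hand columns
then form the square \eqref{eq:top}, since $Z\mapsto(SZ)^K$ is naturally
weakly equivalent to $\map(X,-)$ and restriction to $x_0$ is evaluation.
The right-hand columns form the result of applying $H_n$ to
\[
\xymatrix@C=45pt{
\Der(\M_X,A(K);\mu)\ar[r]^-{(\M_f)^*}\ar[d] &
\Der(\M_Y,A(K);\mu\M_f)\ar[d]\\
\Der(\M_X,\Q;\varepsilon)\ar[r]^-{(\M_f)^*} &
\Der(\M_Y,\Q;\varepsilon).}
\]
Finally, $\mu\colon\M_X\to A(K)$ is a quasi-isomorphism, and its
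restriction to $x_0$ is $\varepsilon$. Composition with $\mu$ on the top
row, together with the identity on the bottom row, maps \eqref{eq:alg} to
this square. By Lemma~\ref{lem:exact}, it is a quasi-isomorphism at each
corner.
\end{proof}

\begin{remark}
The map $j$ need not take addition of derivations to composition of
loops, even up to homotopy. For example, $\Omega S^2$ is not rationally
homotopy commutative. This does not affect the proof, since for $n\geq2$
any based map of spaces induces a homomorphism on $\pi_{n-1}$. The
finiteness of $X$ is needed only for Lemma~\ref{lem:local}.
\end{remark}

\appendix
\section{}

We prove the two lemmas of Section~\ref{sec:deriv}.

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Since $M=\Lambda V$ is free, restriction to $V$ identifies the graded
vector space $\Der(M,N)$ with $\Hom(V,N)$. This gives exactness.

Suppose that $N$ is acyclic and that $\theta\in\Der_n(M,N)$ is a cycle.
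We construct $\sigma$ with $\delta\sigma=\theta$ by induction on the
degree of the generators. Assume that $\sigma$ is defined on
$\Lambda V^{<r}$ and satisfies $\delta\sigma=\theta$ there. For a basis
element $v\in V^r$ we have $dv\in\Lambda V^{<r}$, and
$z=\theta(v)-(-1)^n\sigma(dv)$ satisfies
\[
dz=(-1)^n\theta(dv)-(-1)^n(\delta\sigma)(dv)=0.
\]
Choose $\sigma(v)$ with $d\sigma(v)=z$. Then
$(\delta\sigma)(v)=\theta(v)$, which completes the induction. So
$\Der(M,N)$ is acyclic.

For a map $\rho\colon N\to N'$, the mapping cone of $\Der(M,\rho)$ is the
complex of derivations into the mapping cone of $\rho$. If $\rho$ is a
quasi-isomorphism, this complex is acyclic by the previous paragraph.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We induct on the number of simplices of $K$. The claim is clear if $K$ is
empty. If $K$ is a single simplex with its faces, evaluation at a vertex
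gives natural homotopy equivalences $Z^K\simeq Z$ and $(Z')^K\simeq Z'$,
and the claim is the hypothesis. Otherwise $K$ is the union of two proper
subcomplexes $K_1$ and $K_2$. Put $K_0=K_1\cap K_2$. Then $Z^K$ is the
pullback of the Kan fibrations $Z^{K_1}\to Z^{K_0}\leftarrow Z^{K_2}$.
For $n\geq2$, its Mayer--Vietoris sequence
\begin{multline*}
\pi_{n+1}Z^{K_1}\oplus\pi_{n+1}Z^{K_2}\to\pi_{n+1}Z^{K_0}\to\pi_nZ^K\\
\to\pi_nZ^{K_1}\oplus\pi_nZ^{K_2}\to\pi_nZ^{K_0}
\end{multline*}
is an exact sequence of abelian groups, natural in $Z$. Tensor with $\Q$
and apply the five lemma.
\end{proof}

\end{document}
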